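# Structural Breaks in Panels with Unrestricted Cross-Section Dependence and Endogenous Regressors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A panel can reveal the exact date of a structural break, which a single time series cannot. Under strong cross-section dependence, this advantage is usually secured by assuming a fixed number of common factors. We show that no factor model is needed and that the regressors need not be exogenous. For panels generated by a linear process with unrestricted cross-sectional covariance, the information about a slope break is governed by an effective number of units, $N_*=N^2/\sum_{i>j}\sigma_i^2$. Here the $\sigma_i$ are the covariance eigenvalues and $j$ is of order $\min(N,T)$. A break of size $\delta$ can be dated at the rate $\|\delta\|^{-2}N_*^{-1}$, and detected and measured at the rate $(TN_*)^{-1/2}$, although the slopes themselves are not identified. The procedure requires no knowledge of the covariance. The number $N_*$ is of order $N$ in factor models and never of smaller order than $\min(N,T)$. Lower bounds for every eigenvalue profile show that the rates are optimal up to the constant in $j$. In particular, $\min(N,T)$ gives the minimax rates when the dependence is unrestricted.

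## 1 Introduction

Suppose that a researcher observes $N$ units over $T$ periods and suspects that the effect of some regressors changed at a common date. The units share global, regional and sectoral shocks. The researcher cannot say how many such shocks there are, and cannot be sure that the regressors are unrelated to the errors. How much is the cross-section still worth? The present paper answers this question for break testing, break dating and estimation of the break size.

The question matters because the cross-section is what makes exact dating possible. Bai (2010) established this for independent units, and Kim (2011) showed that common factors can destroy the consistency of least squares. The usual response has been to postulate finitely many factors and remove them. Baltagi et al. (2016), Li et al. (2016), Zhu et al. (2020) and Ditzen et al. (2025) all follow this route. So do Karavias et al. (2023), whose paper is our starting point. They use the common correlated effects (CCE) method of Pesaran (2006) to date a slope break at the rate $\|\delta\|^{-2}N^{-1}$. Their result requires no more factors than regressors, a rank condition on the average loadings, and strict exogeneity given the factors.

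Some of these conditions have been relaxed separately. Perron and Yamamoto (2015) noted that an endogeneity bias need not prevent break dating in a time series. Boldea et al. (2020) carried this idea to panels, assuming that the cross-sectional moments converge to constants within regimes. Random strong factors generally violate that assumption. Baltagi et al. (2019) admit endogenous regressors but keep finitely many factors.

In models without breaks, Armstrong et al. (2025) allow a bounded number of weak factors, and Juodis and Weidner (2026) obtain consistency under nonparametric two-way heterogeneity. Minimax theory under cross-section dependence is available for tests of means (Liu et al., 2021; Blanchard and Fermanian, 2021). We know of no result that determines the attainable accuracy for a slope break when the dependence is unrestricted.

Section 2 sets out a model that restricts neither the number nor the strength of the common shocks, nor the correlation between regressors and errors. Section 3 contains the main result. A data-driven transformation reduces the panel to one low-dimensional series that is as informative, up to constants, as $N_*$ independent units. Since $N_*$ is at least of order $\min(N,T)$, the date estimator is correct with probability approaching one whenever $\|\delta\|^2\min(N,T)\to\infty$ and a mixing condition holds. No condition is placed on $N/T$. Section 4 adds a test with a finite-sample size guarantee.

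Section 5 proves the converse. The cost of unknown dependence is unavoidable even with Gaussian data and exogenous regressors, so endogeneity has no further cost in terms of rates. The two halves together explain what a factor model contributes. When $N$ is at most of order $T$, it does not improve the rates. When $T$ is fixed, some such restriction is indispensable. Section 6 concludes, and the Appendix contains the proofs.

## 2 Model

Stack the units in the $N\times1$ vector $y_t$ and the $N\times k$ matrix $X_t$. The model is
$$
y_t=X_t\beta+X_t\delta\,\mathbb I(t>b)+e_t,\qquad t=1,\dots,T. \tag{2.1}
$$
Put $u_t=X_t\beta+e_t$ and $W_t=(X_t,u_t)$. All assumptions concern $W_t$, so $u_t$ may also contain unit-specific slopes and regressors whose coefficients do not break. The slope $\beta$ is not identified, since $(\beta,e_t)$ and $(\beta+a,e_t-X_ta)$ give the same $W_t$.

We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_{op}$ for the spectral norm, $s_{\min}$ for the smallest singular value and $A^+$ for the Moore–Penrose inverse. Matrix inequalities are in the semidefinite order. Fix $\kappa\ge k+2$, $\epsilon\in(0,1/4]$ and a nonnegative summable sequence $(\psi_l)_{l\ge0}$ with $\psi_0\ge1$. The positive constants $c$ and $C$ depend only on these and on $k$, and may change from line to line.

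The columns of $W_t$ are
$$
w_{r,t}=\Lambda_rf_t+v_{r,t},\qquad v_{r,t}=\sum_{l\ge0}\Psi_{r,l}\zeta_{t-l},\qquad r=1,\dots,k+1,
$$
where $\Lambda_r$ and $\Psi_{r,l}$ are nonrandom. Let $V_t=(v_{1,t},\dots,v_{k+1,t})$ and
$$
\Sigma_0=E(V_tV_t'),\qquad \Sigma=\Sigma_0+\sum_r\Lambda_r\Lambda_r'.
$$

**Assumption 2.1.**

(a) The $\zeta_t$ are independent and identically distributed vectors of any finite dimension. Their entries are independent, with mean zero, unit variance and fourth moment at most $\kappa$.

(b) $\sum_r\Psi_{r,l}\Psi_{r,l}'\le\psi_l^2\Sigma_0$ for all $l$.

(c) $f_t\in\mathbb R^m$ is nonrandom, $\|f_t\|\le\kappa$, and $|I|^{-1}\sum_{t\in I}f_tf_t'\ge\kappa^{-1}I_m$ for every interval $I$ of length at least $\kappa$.

**Assumption 2.2.**

(a) $\operatorname{tr}\Sigma\le\kappa N$.

(b) $\operatorname{Var}(X_ta)\ge\kappa^{-1}I_N$ for every unit vector $a\in\mathbb R^k$.

**Assumption 2.3.** $\epsilon T\le b\le(1-\epsilon)T$ and $\|\delta\|\le\kappa$.

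Assumption 2.1 (a) is the independent components condition familiar from Bai and Saranadasa (1996). Part (b) limits only serial dependence: it bounds the share of any portfolio's variance that is due to shocks $l$ periods back. Stationary factors of any number and strength belong to $V_t$, as do spatial effects. Because regressors and errors load on the same $\zeta_t$, their correlation is unrestricted.

Part (c) adds a few components that need not be stationary. The leading case is a constant $f_t$, which gives fixed effects. Assumption 2.2 says that second moments are bounded on average and that the regressors have idiosyncratic variation.

Let $\omega(q)$ be the $\beta$-mixing coefficient of $V_t$, that is, the total variation distance between the joint law of $(V_t)_{t\le0}$ and $(V_t)_{t>q}$ and the product of their laws. It appears additively in our bounds. It vanishes for moving averages of order at most $q$. It is $O(\sqrt N\rho^q)$ when $V_t$ is a function of a Gaussian first-order vector autoregression of dimension $O(N)$ whose standardized coefficient matrix has spectral norm at most $\rho<1$. We only use $q$ of order $T$, so in that case $\log N=o(T)$ is enough.

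Let $\sigma_1\ge\dots\ge\sigma_N$ be the eigenvalues of $\Sigma$, and define
$$
\tau_j^2=\sum_{i>j}\sigma_i^2,\qquad \mathcal N(j)=N^2/\tau_j^2,\qquad d=\min(N,T).
$$
Since $\kappa^{-1}\le\sigma_i\le\kappa N/i$, we have
$$
(j+1)/\kappa^2\le\mathcal N(j)\le2\kappa^2N,\qquad 0\le j\le N/2. \tag{2.2}
$$
The *effective number of units* is $N_*=\mathcal N(\lfloor c_*d\rfloor)$, where $c_*\in(0,1/2]$ is the constant in Theorem 3.1 below. Three cases illustrate its size.

| Cross-section dependence | Order of $N_*$ |
|---|---|
| At most $c_*d$ factors of any strength, other eigenvalues bounded | $N$ |
| $\sigma_i\asymp1+Ni^{-a}$ with $a>1$ | $\min(N,T^{2a-1})$ |
| Unrestricted | at least $\min(N,T)$ |

**Remark 2.1.** Some condition on joint higher moments is needed. If $k=1$ and $u_t=\rho_tX_t$ for a common random scalar $\rho_t$ independent of the regressors, the panel reveals only the single series $\rho_t+\delta\mathbb I(t>b)$, however large $N$ is. Assumption 2.1 excludes such common multiplicative shocks, including common stochastic volatility. The model also requires that the break leave the law of $W_t$ unchanged, which rules out lagged dependent variables.

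## 3 Breakpoint estimation

For a nonrandom $N\times N$ matrix $A$, define
$$
H(A)=E(X_T'AX_T),\qquad \nu(A)=\|\Sigma^{1/2}A\Sigma^{1/2}\|.
$$
Suppose for the moment that $f_t$ is constant. The mean of the $k\times1$ series $X_t'Ay_t$ then shifts by $H(A)\delta$ at the break, and its standard deviation is $O(\nu(A))$. Endogeneity moves the mean by the same amount in both regimes. The task is therefore to find $A$ with a large ratio $s_{\min}(H(A))/\nu(A)$. Least squares takes $A=I_N$, for which this ratio is bounded as soon as there is one strong factor.

We construct $A$ from the start of the sample. Let $n=\lfloor\epsilon T/16\rfloor$ and
$$
B_i=\{2(i-1)n+1,\dots,(2i-1)n\},\qquad i=1,\dots,4.
$$
These blocks precede the break, so $W_t=(X_t,y_t)$ is observed on them. Let $G_i$ collect the matrices $W_t$, $t\in B_i$, side by side, and put $U_p=(W_1,\dots,W_p)$. For each power of two $p\le\min\{n,N/(2k+2)\}$, set
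$$
A_p=I_N-U_p(G_2'U_p)^+G_2'. \tag{3.1}
$$
Thus $A_py_t$ is the residual from a cross-sectional regression of $y_t$ on $p$ early cross-sections, with the cross-sections in $B_2$ as instruments. The other two blocks select $p$:
$$
\hat p=\arg\max_p\frac{s_{\min}\big(\sum_{t\in B_3}X_t'A_pX_t\big)}{\|G_3'A_pG_4\|},\qquad \hat A=A_{\hat p}.
$$
Ties and degenerate cases may be resolved in any fixed way. Throughout,
$$
\pi=C\,\frac{\log(2d)}{d}+4\,\omega(n).
$$

**Theorem 3.1.** *Under Assumptions 2.1–2.3, there are constants $c_*$, $c$ and $C$ such that, with probability at least $1-\pi$,*
$$
s_{\min}(H(\hat A))\ge c\sqrt{N_*}\;\nu(\hat A)>0.
$$

**Remark 3.1.** Using other periods as controls and instruments goes back to Holtz-Eakin et al. (1988). Our bound on $\nu(A_p)$ rests on the observation that $\Sigma^{1/2}A_p\Sigma^{1/2}$ is the error of a two-sided randomized low-rank approximation of $\Sigma$, with the data acting as the sketches. The algebra of such approximations is due to Clarkson and Woodruff (2009), Halko et al. (2011) and Tropp et al. (2017). Two further steps are needed here. The sketches are serially dependent and non-Gaussian. Moreover, $A_p$ is an oblique projection, so it must be shown not to destroy the signal.

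We now work with the series
$$
g_t=X_t'\hat Ay_t,\qquad t>8n.
$$
With $M=T-8n$ and $S_s=\sum_{t=8n+1}^{8n+s}g_t$, the date estimator is
$$
\hat b=8n+\arg\max_{1\le s\le M}\Big\|\frac sMS_M-S_s\Big\|.
$$
The sets $I_0=\{8n+1,\dots,16n\}$ and $I_1=\{T-8n+1,\dots,T\}$ lie on opposite sides of the break. We estimate its size by
$$
\hat\delta=\Big(\sum_{t\in I_1}X_t'\hat AX_t\Big)^+\Big(\sum_{t\in I_1}g_t-\sum_{t\in I_0}g_t\Big).
$$

**Theorem 3.2.** *Suppose that Assumptions 2.1–2.3 hold.*

*(a) If $f_t$ is constant, or if $\|\delta\|^2N_*\ge C$, then for every $h>0$,*
$$
P(|\hat b-b|\ge h)\le\frac{C}{h\|\delta\|^2N_*}+\pi.
$$

*(b) If $f_t$ is constant, then for every $x>0$,*
$$
P(\|\hat\delta-\delta\|\ge x)\le\frac{C}{x^2TN_*}+\pi.
$$

Combining this with (2.2) removes all reference to the eigenvalues.

**Corollary 3.1.** *Suppose that Assumptions 2.1–2.3 hold, $d\to\infty$ and $\omega(n)\to0$. If $\|\delta\|^2d\to\infty$, then $P(\hat b=b)\to1$. If $f_t$ is constant, then*
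$$
|\hat b-b|=O_p\big(\|\delta\|^{-2}d^{-1}\big),\qquad \|\hat\delta-\delta\|=O_p\big((Td)^{-1/2}\big).
$$

**Remark 3.2.** In the first row of the table, Theorem 3.2 gives the rate $\|\delta\|^{-2}N^{-1}$ of Karavias et al. (2023). It does so without exogeneity or a rank condition, and with a number of factors that may grow in proportion to $d$. Their result is not contained in ours, since it covers fixed $T$ and more general nonstationary factors, whereas $\pi$ vanishes only as $d\to\infty$.

**Remark 3.3.** When $N\ge T$, the size of the break is estimated at the rate $1/T$ or better under any cross-section dependence. The time series rate is $1/\sqrt T$.

## 4 Break testing

We now test $H_0:\delta=0$ at level $\alpha$, taking $f_t$ to be constant. The covariance of $g_t$ need not be estimated, because the test can be calibrated by permutation.

Fix an integer $J\ge\max(2/\epsilon,1+2/\alpha)$, on which constants may now also depend. Put $\ell=\lfloor M/(2J)\rfloor$ and suppose that $n,\ell\ge1$. For $j=1,\dots,J$, let $\bar g_j$ be the average of $g_t$ over the $\ell$ periods that follow period $8n+2(j-1)\ell$. With $\bar g$ the mean of these averages, define
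$$
CS=\max_{i\le J}\Big\|\sum_{j\le i}(\bar g_j-\bar g)\Big\|.
$$
We reject when at most a fraction $\alpha$ of the $J!$ orderings of the $\bar g_j$ give a statistic at least as large as $CS$.

**Theorem 4.1.**

*(a) If $\delta=0$ and $W_t$ is any strictly stationary process with mixing coefficient $\omega$, the rejection probability is at most $\alpha+\omega(n)+J\omega(\ell)$.*

*(b) Under Assumptions 2.1–2.3 with constant $f_t$, the probability of not rejecting is at most $C/(\|\delta\|^2TN_*)+\pi$.*

Part (a) requires no moments and holds for every $N$. For serially independent data, the size is at most $\alpha$ in every sample. By part (b), when $\pi\to0$ the test is consistent as soon as $\|\delta\|^2TN_*\to\infty$, whatever the ratio $T/N$.

## 5 Lower bounds

If $\Sigma$ were known, generalized least squares could exploit all $N$ units. We now show that the loss from $N$ to $N_*$ is a property of the problem.

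Let $N,T\ge2$ and fix any profile $\bar\sigma_1\ge\dots\ge\bar\sigma_N\ge1$ with sum at most $\kappa N$. Let $\mathcal G$ be the class of serially independent, centered Gaussian laws for $W_t$ that satisfy Assumption 2.2, have $u_t$ independent of $X_t$, and have $\sigma_i\le\bar\sigma_i$ for all $i$. These laws satisfy Assumption 2.1. Define
$$
N^*=\frac{N^2}{\sum_{i>j^*}\bar\sigma_i^2},\qquad j^*=\min\{8(k+1)T,\lfloor N/2\rfloor\}.
$$

**Theorem 5.1.** *Let all break dates and sizes below satisfy Assumption 2.3.*

*(a) If a test has size at most $\alpha$ over $\mathcal G$, then for each $(b,\delta)$ there is a law in $\mathcal G$ under which its power is at most $\alpha+C\|\delta\|\sqrt{TN^*}$.*

*(b) Take any date estimator, any $\delta$ and any two dates $h$ periods apart. For one of these dates and some law in $\mathcal G$, the estimator errs by at least $h/2$ with probability at least $1/2-C\|\delta\|\sqrt{hN^*}$.*

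*(c) Take any estimator of $\delta$, any $b$ and any $x\in(0,\kappa]$. For some $\|\delta\|\le x$ and some law in $\mathcal G$, the estimator errs by at least $x/2$ with probability at least $1/2-Cx\sqrt{TN^*}$.*

The numbers $N_*$ and $N^*$ are given by the same formula, and both omit a number of leading eigenvalues of order $\min(N,T)$. They are of the same order whenever doubling that number changes the remaining sum by at most a constant factor. This includes the second row of the table. In the first row the upper bounds already have the order $N$, which cannot be exceeded.

For the unrestricted case, take $\bar\sigma_i=1+(\kappa-1)N(2j^*)^{-1}\mathbb I(i\le2j^*)$. Then $N^*\le j^*\le8(k+1)d$, which gives the following result.

**Corollary 5.1.** *Over the class defined by Assumptions 2.1–2.3 with constant $f_t$:*

*(a) no test of size $\alpha$ has worst-case power above $\alpha+o(1)$ if $\|\delta\|^2Td\to0$;*

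*(b) if $T\ge C$ and $\|\delta\|^2d\le c$, every date estimator errs by at least $c\min\{T,\|\delta\|^{-2}d^{-1}\}$ with worst-case probability at least $1/4$;*

*(c) no estimator of $\delta$ converges uniformly at a rate faster than $(Td)^{-1/2}$.*

Thus the rates obtained with $N_*$ replaced by $\min(N,T)$ are minimax. With $T$ fixed and the dependence unrestricted, a small break cannot be dated consistently however many units are added.

## 6 Conclusions

Without a model for the cross-section dependence, a panel is worth $\min(N,T)$ independent units for inference on a slope break. It is worth more when the eigenvalues beyond the first $O(T)$ are small, and one procedure adapts to this. Neither exogeneity nor identification of the slopes is required.

What takes the place of the factor model is stability over time of the process that generates regressors and errors. Our results concern rates. The sample splitting and the constants have not been optimized, and we make no claim about accuracy in small samples.

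## Appendix: Proofs

Bounds that involve $\pi$ are trivial for bounded $d$, so we take $d$ to be large when proving them. We use four elementary facts.

First, Assumption 2.1 (c) gives $m\le\kappa^3$ and
$$
E(W_tW_t')\le\kappa^2\Sigma,\qquad \sum_{t\in I}E(W_tW_t')\ge\kappa^{-1}|I|\,\Sigma\quad\text{if }|I|\ge\kappa. \tag{A.1}
$$
Second, $\|\Sigma^{-1/2}\Lambda_r\|_{op}\le1$ implies that for nonrandom $A$,
$$
|E(w_{r,t}'Aw_{r',t})-E(w_{r,T}'Aw_{r',T})|\le2\kappa^2\nu(A). \tag{A.2}
$$
The left side is zero when $f_t$ is constant.

Third, $\operatorname{Var}(\zeta'K\zeta)\le\kappa\|K\|^2$ for nonrandom $K$ and any vector $\zeta$ of distinct innovations.

Fourth, by induction, the joint law of $i$ stretches of data separated by gaps of at least $q$ periods is within $(i-1)\omega(q)$ of the product of their laws in total variation. In proving Theorems 3.1, 3.2 and 4.1 (b), we therefore treat $B_1,\dots,B_4$ and the stretch $t>8n$ as independent. This accounts for the term $4\omega(n)$.

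### A.1 Moment bounds

Part (a) of the next lemma uses the martingale decomposition of Wu (2007). Part (c) adapts the smoothing argument of Oliveira (2016).

**Lemma A.1.** *Let $I$ be an interval of length $q$.*

*(a) For nonrandom $A$, let $\chi_t=w_{r,t}'Aw_{r',t}$. The largest squared partial sum of $\chi_t-E\chi_t$ over $I$ has expectation at most $Cq\,\nu(A)^2$.*

*(b) For nonrandom $\Omega\ge0$, with probability at least $1-C/q$,*
$$
(2\kappa)^{-1}\operatorname{tr}(\Omega\Sigma)\le q^{-1}\sum_{t\in I}\operatorname{tr}(W_t'\Omega W_t)\le2\kappa^2\operatorname{tr}(\Omega\Sigma).
$$

*(c) There is a constant $c_1\in(0,1)$ with the following property. For any nonrandom subspace of $\mathbb R^N$ of dimension $j\le c_1q$, with probability at least $1-C/q$,*
$$
\sum_{t\in I}\|W_t'a\|^2\ge c_1q\,a'\Sigma a\quad\text{for all $a$ in the subspace.}
$$

*Proof.* (a) Let $\mathcal F_t$ be generated by $(\zeta_s)_{s\le t}$. Then $\chi_t-E\chi_t=\sum_{l\ge0}D_{t,l}$, where $D_{t,l}=E(\chi_t|\mathcal F_{t-l})-E(\chi_t|\mathcal F_{t-l-1})$. Writing $\zeta=\zeta_{t-l}$ and $\bar w_r=E(w_{r,t}|\mathcal F_{t-l-1})$,
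$$
D_{t,l}=\zeta'\Psi_{r,l}'A\Psi_{r',l}\zeta-\operatorname{tr}(\Psi_{r,l}'A\Psi_{r',l})+\zeta'\Psi_{r,l}'A\bar w_{r'}+\bar w_r'A\Psi_{r',l}\zeta.
$$
We have $\Psi_{r,l}\Psi_{r,l}'\le\psi_l^2\Sigma$ and $E(\bar w_r\bar w_r')\le\kappa^2\Sigma$. Hence $D_{t,l}$ has $L^2$ norm at most $C\psi_l\nu(A)$. For fixed $l$, the $D_{t,l}$ are martingale differences. Apply Doob's inequality for each $l$ and sum the $L^2$ norms over $l$.

(b) We may take $q\ge\kappa$. The claim follows from (A.1), part (a), Chebyshev's inequality and $\nu(\Omega)\le\operatorname{tr}(\Omega\Sigma)$.

(c) We may take $q$ large. Choose a basis matrix $\Phi$ of the subspace with $\Phi'\Sigma_0\Phi=I_j$, and put $Y_t=\Phi'V_t$. Choose $L\ge1$ with $\sum_{l\ge L}\psi_l^2\le1/2$.

Let $\|x\|\ge1/2$. The last $L$ shocks contribute at least $1/8$ to the total variance of $Y_t'x$. Given $\mathcal F_{t-L}$, some coordinate of $Y_t'x$ therefore has the form $z+\eta$, where $z$ is known, $E\eta=0$, $E\eta^2=s^2\ge1/(8k+8)$ and $E\eta^4\le\kappa s^4$. Since $E(z+\eta)^4\le8\kappa(z^2+s^2)^2$, the Paley–Zygmund inequality gives
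$$
P\{(z+\eta)^2\ge s^2/2\}\ge1/(32\kappa).
$$
Conditioning successively on every $L$-th period, we obtain a constant $\gamma>0$ such that
$$
\varphi(x)=\gamma q\,\mathbb I(\|x\|\ge1/2)-\sum_{t\in I}\|Y_t'x\|^2
$$
satisfies $Ee^{\varphi(x)}\le1$ for all $x$.

Let $\mu_x$ be the normal law with mean $x$ and covariance $4(\gamma q)^{-1}I_j$. By Markov's inequality, $\int e^\varphi d\mu_0\le e^{\gamma q/8}$ with probability at least $1-e^{-\gamma q/8}$. For a unit vector $x$, the Kullback–Leibler divergence of $\mu_x$ from $\mu_0$ is $\gamma q/8$. On this event, the Donsker–Varadhan inequality gives $\int\varphi\,d\mu_x\le\gamma q/4$ for all unit $x$ simultaneously. As $\mu_x$ gives mass at least $1/2$ to vectors of norm at least $1/2$,
$$
\sum_{t\in I}\|Y_t'x\|^2\ge\frac{\gamma q}4-\frac4{\gamma q}\sum_{t\in I}\|Y_t\|^2.
$$
Part (a), applied with all $\Lambda_r=0$ and $A=\Phi\Phi'$, shows that the last sum is at most $2qj$ with probability at least $1-C/q$. For $j\le\gamma^2q/64$, we conclude that $\sum_t\|Y_t'x\|^2\ge\gamma q\|x\|^2/8$ for all $x$.

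To restore the deterministic part, stack the matrices $\sum_{t\in I}f_tv_{r,t}'\Phi$ into a vector $\Xi=K\zeta$ of dimension $m(k+1)j$. Decomposing by lag and using Assumption 2.1 (b), every linear combination of $\Xi$ with unit coefficient norm has variance at most $Cq$. Thus $\|K\|_{op}^2\le Cq$, which gives
$$
E\|\Xi\|^2\le Cqj,\qquad \operatorname{Var}\|\Xi\|^2\le\kappa\|K'K\|^2\le Cq^2j.
$$
For $c_1$ small, $\|\Xi\|^2\le\gamma q^2/(32\kappa)$ with probability at least $1-C/q$. Then, for $a=\Phi x$ and $\lambda^2=\sum_r\|\Lambda_r'a\|^2$,
$$
\sum_{t\in I}\|W_t'a\|^2\ge\frac{\gamma q}8\|x\|^2+\frac q\kappa\lambda^2-2\lambda\|\Xi\|\|x\|\ge\frac{\gamma q}{16}\|x\|^2+\frac q{2\kappa}\lambda^2.
$$
Since $a'\Sigma a=\|x\|^2+\lambda^2$, the claim follows. ∎

### A.2 Proof of Theorem 3.1

Take $c_1$ to be a power of $1/2$. Call a power of two $j$ *admissible* if $p=j/c_1$ satisfies $(k+1)p\le\min(c_1n,N/2)$. Then $p$ is a candidate in (3.1) and $j\le N/2$. The largest admissible $j$ is at least $cd$. Steps 1–3 concern a fixed admissible $j$ and hold with probability at least $1-C/p$.

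Let $O$ contain the $j$ leading eigenvectors of $\Sigma$, and put $\Sigma_>=\Sigma(I_N-OO')$, so that $\|\Sigma_>\|=\tau_j$. With $\tilde U=\Sigma^{-1/2}U_p$ and $\tilde G=\Sigma^{-1/2}G_2$,
$$
R:=\Sigma^{1/2}A_p\Sigma^{1/2}=\Sigma-\Sigma\tilde U(\tilde G'\Sigma\tilde U)^+\tilde G'\Sigma.
$$

*Step 1: the controls.* Let $Q$ be an orthonormal basis of the range of $\Sigma\tilde U$, and put $F=(I_N-QQ')\Sigma$. By Lemma A.1 (c), $\tilde U_1=O'\tilde U$ has full row rank and $\|\tilde U_1^+\|_{op}^2\le(c_1p)^{-1}$. By Lemma A.1 (b) with $\Omega=\Sigma_>$, $\|\Sigma_>\tilde U\|^2\le2\kappa^2p\tau_j^2$. The columns of $\Sigma\tilde U\tilde U_1^+O'$ lie in the range of $Q$, so
$$
\|F\|\le\|\Sigma-\Sigma\tilde U\tilde U_1^+O'\|=\|\Sigma_>-\Sigma_>\tilde U\tilde U_1^+O'\|\le C\tau_j.
$$

*Step 2: the instruments.* Condition on the data in $B_1$. The matrix $Q$ has at most $c_1n$ columns. By Lemma A.1 (c), $\tilde G'Q$ has full column rank and $\|(\tilde G'Q)^+\|_{op}^2\le(c_1n)^{-1}$. By Lemma A.1 (b), $\|\tilde G'F\|^2\le2\kappa^2n\|F\|^2$.

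Write $\Sigma\tilde U=QS$, where $S$ has full row rank. Then $(\tilde G'QS)^+=S^+(\tilde G'Q)^+$, and hence
$$
R=\Sigma-Q(\tilde G'Q)^+\tilde G'\Sigma=F-Q(\tilde G'Q)^+\tilde G'F.
$$
It follows that $\nu(A_p)=\|R\|\le C\tau_j$.

*Step 3: the signal.* For a unit vector $a\in\mathbb R^k$, let $\Sigma_a=E(X_Taa'X_T')$ and $K=\Sigma^{-1/2}\Sigma_a\Sigma^{-1/2}$. Then $a'H(A_p)a=\operatorname{tr}(RK)$, and $\|K\|_{op}\le\kappa^2$ by (A.1). Assumption 2.2 (b) gives
$$
\operatorname{tr}(\Sigma_>K)=\operatorname{tr}\{(I_N-OO')\Sigma_a\}\ge N/(2\kappa).
$$
The matrix $R-\Sigma_>$ has rank at most $j+(k+1)p\le Cj$ and Frobenius norm at most $C\tau_j$. Its nuclear norm is therefore at most $C\sqrt j\,\tau_j$. Thus, for a constant $C_2$,
$$
s_{\min}(H(A_p))\ge N/(2\kappa)-C_2\sqrt j\,\tau_j. \tag{A.3}
$$

*Step 4: a good scale exists.* We use Stechkin's inequality (see DeVore, 1998), whose proof is short. Setting $\sigma_i=0$ for $i>N$, we have $\tau_{2^g}\le\sum_{l\ge g}2^{l/2}\sigma_{2^l}$. Therefore
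$$
\sum_{g\ge0}2^{g/2}\tau_{2^g}\le\frac72\sum_{l\ge0}2^l\sigma_{2^l}\le7\operatorname{tr}\Sigma\le7\kappa N.
$$
Among the $\lceil28\kappa^2C_2\rceil$ largest admissible values of $j$, one must then satisfy $C_2\sqrt j\,\tau_j\le N/(4\kappa)$. This $j$ is nonrandom and is at least $c_*d$, which defines $c_*$.

Let $p_0=j/c_1$ and $\lambda_p=s_{\min}(H(A_p))/\nu(A_p)$. Every $\nu(A_p)$ is positive, because $I_N-A_p$ has rank at most $N/2$. By Step 2 and (A.3), with probability at least $1-C/d$,
$$
\lambda_{p_0}\ge cN/\tau_j\ge c\sqrt{N_*}.
$$

*Step 5: selection.* Condition on the data in $B_1$ and $B_2$. By Lemma A.1 (a) and (A.2), with probability at least $1-C/n$,
$$
\Big\|n^{-1}\sum_{t\in B_3}X_t'A_pX_t-H(A_p)\Big\|\le C_3\,\nu(A_p).
$$
Apply Lemma A.1 (b) to $B_3$ with $\Omega=A_pG_4G_4'A_p'$, conditionally on $G_4$. Then apply it to $B_4$ with $\Omega=A_p'\Sigma A_p$. With probability at least $1-C/n$,
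$$
(2\kappa)^{-1}\nu(A_p)\le n^{-1}\|G_3'A_pG_4\|\le2\kappa^2\nu(A_p).
$$
There are at most $\log_2(2d)$ candidates. Outside an event of probability $C\log(2d)/d$, the selection criterion therefore lies between $(\lambda_p-C_3)/(2\kappa^2)$ and $2\kappa(\lambda_p+C_3)$ for every $p$. Hence
$$
\lambda_{\hat p}\ge(\lambda_{p_0}-C_3)/(4\kappa^3)-C_3.
$$
Since $N_*\ge cd$ is large, the right side is at least $c\sqrt{N_*}$. ∎

### A.3 Proof of Theorem 3.2

Condition on the four training blocks and suppose that the event in Theorem 3.1 holds. Write $H=H(\hat A)$, $\nu=\nu(\hat A)$ and $\Delta=H\delta$, so that
$$
\|\Delta\|^2\ge c\|\delta\|^2N_*\nu^2. \tag{A.4}
$$
We can decompose
$$
g_t=g_0+\Delta\,\mathbb I(t>b)+\rho_t+\xi_t, \tag{A.5}
$$
where $g_0=E(X_T'\hat Au_T)$ and $E\xi_t=0$. By (A.2), the nonrandom term $\rho_t$ has norm at most $C\nu$ and vanishes if $f_t$ is constant. By Lemma A.1 (a), applied on each side of $b$, the largest squared partial sum of $\xi_t$ over any interval of length $q$ has expectation at most $Cq\nu^2$.

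(a) We may take $h$ to be an integer with $1\le h\le M$. Let $b'=b-8n$, so that $\min(b',M-b')\ge\epsilon M/2$. Let $Z_s$ be the sum of the first $s$ values of $\rho_t+\xi_t$, and put $\eta=\epsilon/48$. Consider the event
$$
\max_s\|Z_s\|\le\eta M\|\Delta\|,\qquad \|Z_s-Z_{b'}\|\le\eta|s-b'|\,\|\Delta\|\ \text{ whenever }|s-b'|\ge h. \tag{A.6}
$$
Under either hypothesis of part (a), $\|\rho_t\|\le\eta\|\Delta\|/2$. Apply the maximal bound to the whole sample and to each range $2^gh\le|s-b'|<2^{g+1}h$. By (A.4), the probability that (A.6) fails is at most
$$
\frac{C\nu^2}{M\|\Delta\|^2}+\sum_{g\ge0}\frac{C\nu^2}{2^gh\|\Delta\|^2}\le\frac C{h\|\delta\|^2N_*}.
$$

Now put $D(s)=(s/M)S_M-S_s$. By (A.5),
$$
D(s)=a(s)\Delta+(s/M)Z_M-Z_s,\qquad a(s)=\frac{\min(s,b')\{M-\max(s,b')\}}M.
$$
Here $a(b')-a(s)\ge\epsilon|s-b'|/2$ and $a(b')+a(s)\ge\epsilon M/4$. On (A.6), for $|s-b'|\ge h$, each of $D(b')-D(s)$ and $D(b')+D(s)$ is therefore a positive multiple of a vector within $\|\Delta\|/3$ of $\Delta$. Their inner product is positive, which means that $\|D(b')\|>\|D(s)\|$. Hence $|\hat b-b|<h$.

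(b) Let $\hat H$ be the average of $X_t'\hat AX_t$ over $I_1$. By Lemma A.1 (a), $\|\hat H-H\|\le s_{\min}(H)/2$ except with probability $C/(TN_*)\le C/d$. On this event, $\hat H(\hat\delta-\delta)$ is the difference between the averages of $X_t'\hat Au_t$ over $I_1$ and $I_0$. This difference has mean zero and second moment at most $C\nu^2/T$. The claim follows from Chebyshev's inequality and $s_{\min}(H)\ge c\sqrt{N_*}\nu$. ∎

### A.4 Proof of Theorem 4.1

(a) At a cost of $\omega(n)+J\omega(\ell)$ in total variation, we may treat the training sample and the $J$ blocks as independent. Given $\hat A$, the $\bar g_j$ are then independent and identically distributed. The permutation test therefore rejects with probability at most $\alpha$.

(b) Condition as in Section A.3. By (A.5),
$$
\bar g_j=g_0+a_j\Delta+\bar\xi_j,\qquad E\|\bar\xi_j\|^2\le C\nu^2/T.
$$
The $a_j$ are nondecreasing, and at most one lies strictly between zero and one. Since $J\ge2/\epsilon$ and $T$ is large, $a_1=0$ and $a_J=1$. Their mean $\bar a$ therefore lies in $[1/J,1-1/J]$.

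Let $a_*=\sum_j(\bar a-a_j)_+$. Without noise, the original ordering gives the statistic $a_*\|\Delta\|$. Call an ordering *separating* if it puts all zeros before all ones, or the reverse. In any other ordering, each initial segment has $|\sum(a_j-\bar a)|\le a_*-\min(\bar a,1-\bar a)$. Its noiseless statistic is thus at most $(a_*-1/J)\|\Delta\|$.

Noise changes each statistic by at most $\sum_j\|\bar\xi_j\|$. By (A.4), this is less than $\|\Delta\|/(2J)$ except with probability $C/(\|\delta\|^2TN_*)$. In that case only separating orderings can reach $CS$. If there are $j_0$ zeros and $j_1$ ones, the fraction of such orderings is
$$
2\Big/\binom{j_0+j_1}{j_0}\le\frac2{J-1}\le\alpha.
$$
Hence the test rejects. ∎

### A.5 Proof of Theorem 5.1

We randomize the eigenvectors of $\Sigma$, which reduces the data to a Gram matrix. Reductions of this kind are familiar from high-dimensional testing (see, for example, Bubeck et al., 2016).

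**Lemma A.2.** *There is a prior on $\mathcal G$ with the following property. If two slope paths differ by $\delta$ in $h$ periods and agree elsewhere, where $\|\delta\|\le\kappa$, then the resulting mixture laws of the data are within $C\|\delta\|\sqrt{hN^*}$ in total variation.*

The theorem follows by the usual two-point argument. For (a) and (c), compare no break with a break at $b$, so that $h\le T$. For (b), compare the two dates.

*Proof of Lemma A.2.* Subtracting one path's contribution from $y_t$ is a bijection of the data, so we may take that path to be zero. In every law we use, the columns of the $W_t$ are independent $N(0,\Sigma/(k+1))$ vectors. We rescale the data by $\sqrt{k+1}$, which does not affect distances. Put $p=(k+1)T\ge4$ and $q=4p$.

If $N<4q$, then $j^*=\lfloor N/2\rfloor$ and $N^*\ge N/(2\kappa^2)$, as in (2.2). Take $\Sigma=I_N$. The Kullback–Leibler divergence is $hN\|\delta\|^2/2$, and Pinsker's inequality gives the claim.

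Now let $N\ge4q$, so that $j^*=2q$. For $g=1,\dots,\lfloor N/(2q)\rfloor$, give $\Sigma$ the eigenvalue $\lambda_g=\bar\sigma_{2qg}$ with multiplicity $2q$. Set any remaining eigenvalues equal to $\bar\sigma_N$, and draw the eigenvectors from Haar measure. These laws belong to $\mathcal G$. By monotonicity of the profile,
$$
\bar\tau^2:=\sum_{i>2q}\bar\sigma_i^2\le2q\sum_g\lambda_g^2. \tag{A.7}
$$

*Step 1: reduction to Gram matrices.* Under the first path, the data form the $N\times p$ matrix $D=(W_1,\dots,W_T)$. Under the second they form $DS$ with $S=I_p+\Gamma$, where
$$
\Gamma^2=0,\qquad \|\Gamma\|_{op}\le\kappa,\qquad \|\Gamma\|^2=h\|\delta\|^2.
$$
Both mixture laws are invariant under left multiplication by orthogonal matrices. The conditional law of the data given their Gram matrix is thus the same under both. It suffices to compare $D'D$ with $S'D'DS$.

Split each group of $2q$ eigendirections in half. Then $D'D=K_1+K_2$, with independent terms of the form $\sum_g\lambda_gY_g$. The $Y_g$ are independent $p\times p$ Wishart matrices with $q$ degrees of freedom and identity scale. We add the independent contribution of any remaining eigendirections to $K_1$.

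*Step 2: a fixed shift is hard to detect.* The Wishart density is
$$
f(Y)\propto\det(Y)^{(q-p-1)/2}e^{-\operatorname{tr}Y/2}.
$$
Extended by zero outside the positive definite cone, both $f$ and $\sqrt f$ are twice continuously differentiable. The Fisher information for translation in a symmetric direction $\Theta$ is therefore
$$
\mathcal I(\Theta)=\frac{q-p-1}2E\operatorname{tr}(Y^{-1}\Theta Y^{-1}\Theta)\le\frac{q-p-1}2\operatorname{tr}\{E(Y^{-2})\Theta^2\}.
$$
By von Rosen (1988),
$$
E(Y^{-2})=\frac{q-1}{(q-p)(q-p-1)(q-p-3)}\,I_p.
$$
With $q=4p$, this gives $\mathcal I(\Theta)\le2\|\Theta\|^2/q$. Integrating along the segment and using Jensen's inequality,
$$
\int\big(\sqrt{f(Y-\Theta)}-\sqrt{f(Y)}\big)^2dY\le\frac{\mathcal I(\Theta)}4\le\frac{\|\Theta\|^2}{2q}.
$$
To shift $K_i$ by $\Theta$, shift each $Y_g$ by $\lambda_g\Theta/\sum_{g'}\lambda_{g'}^2$. Squared Hellinger distance is subadditive over independent components, and Hellinger distance dominates total variation. With (A.7), for nonrandom $\Theta$,
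$$
\operatorname{TV}(K_i+\Theta,K_i)\le\frac{\|\Theta\|}{(2q\sum_g\lambda_g^2)^{1/2}}\le\frac{\|\Theta\|}{\bar\tau}. \tag{A.8}
$$

*Step 3: each half hides the change in the other.* Use $S'K_1S+K_2$ as an intermediate law.

Its distance from $K_1+K_2$ is at most $E\|S'K_1S-K_1\|/\bar\tau$, by (A.8) applied to $K_2$ conditionally on $K_1$.

Its distance from $S'(K_1+K_2)S$ equals that between $K_1+(S^{-1})'K_2S^{-1}$ and $K_1+K_2$. By (A.8) applied to $K_1$ conditionally on $K_2$, this is at most $E\|(S^{-1})'K_2S^{-1}-K_2\|/\bar\tau$.

Since $S^{-1}=I_p-\Gamma$, the two norms are at most $(2+\kappa)\|K_1\Gamma\|$ and $(2+\kappa)\|K_2\Gamma\|$, respectively. Let $v_l$ be the eigenvalues of $\Sigma$ assigned to $K_i$. They satisfy $\sum_lv_l\le\kappa N$ and $v_l\le\bar\sigma_{2q}\le\kappa N/(2q)$, so
$$
E(K_i^2)=\Big\{\Big(\sum_lv_l\Big)^2+(p+1)\sum_lv_l^2\Big\}I_p\le2\kappa^2N^2I_p.
$$
Hence $E\|K_i\Gamma\|\le\sqrt2\,\kappa N\|\delta\|\sqrt h$. The total distance is at most $C\|\delta\|\sqrt h\,N/\bar\tau=C\|\delta\|\sqrt{hN^*}$. ∎

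## References

Armstrong, T. B., M. Weidner and A. Zeleneev (2025). Robust Estimation and Inference in Panels with Interactive Fixed Effects. arXiv:2210.06639.

Bai, J. (2010). Common Breaks in Means and Variances for Panel Data. *Journal of Econometrics* **157**, 78–92.

Bai, Z., and H. Saranadasa (1996). Effect of High Dimension: By an Example of a Two Sample Problem. *Statistica Sinica* **6**, 311–329.

Baltagi, B. H., Q. Feng and C. Kao (2016). Estimation of Heterogeneous Panels with Structural Breaks. *Journal of Econometrics* **191**, 176–195.

Baltagi, B. H., Q. Feng and C. Kao (2019). Structural Changes in Heterogeneous Panels with Endogenous Regressors. *Journal of Applied Econometrics* **34**, 883–892.

Blanchard, G., and J.-B. Fermanian (2021). Nonasymptotic One- and Two-Sample Tests in High Dimension with Unknown Covariance Structure. arXiv:2109.01730.

Boldea, O., B. Drepper and Z. Gan (2020). Change Point Estimation in Panel Data with Time-Varying Individual Effects. *Journal of Applied Econometrics* **35**, 712–727.

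Bubeck, S., J. Ding, R. Eldan and M. Z. Rácz (2016). Testing for High-Dimensional Geometry in Random Graphs. *Random Structures & Algorithms* **49**, 503–532.

Clarkson, K. L., and D. P. Woodruff (2009). Numerical Linear Algebra in the Streaming Model. *Proceedings of the 41st ACM Symposium on Theory of Computing*, 205–214.

DeVore, R. A. (1998). Nonlinear Approximation. *Acta Numerica* **7**, 51–150.

Ditzen, J., Y. Karavias and J. Westerlund (2025). Multiple Structural Breaks in Interactive Effects Panel Data Models. *Journal of Applied Econometrics* **40**, 74–88.

Halko, N., P. G. Martinsson and J. A. Tropp (2011). Finding Structure with Randomness: Probabilistic Algorithms for Constructing Approximate Matrix Decompositions. *SIAM Review* **53**, 217–288.

Holtz-Eakin, D., W. Newey and H. S. Rosen (1988). Estimating Vector Autoregressions with Panel Data. *Econometrica* **56**, 1371–1395.

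Juodis, A., and M. Weidner (2026). Factor-Augmented Panel Regressions and Variance-Weighted Treatment Effects. arXiv:2604.18078.

Karavias, Y., P. K. Narayan and J. Westerlund (2023). Structural Breaks in Interactive Effects Panels and the Stock Market Reaction to COVID-19. *Journal of Business & Economic Statistics* **41**, 653–666.

Kim, D. (2011). Estimating a Common Deterministic Time Trend Break in Large Panels with Cross Sectional Dependence. *Journal of Econometrics* **164**, 310–330.

Li, D., J. Qian and L. Su (2016). Panel Data Models with Interactive Fixed Effects and Multiple Structural Breaks. *Journal of the American Statistical Association* **111**, 1804–1819.

Liu, H., C. Gao and R. J. Samworth (2021). Minimax Rates in Sparse, High-Dimensional Change Point Detection. *Annals of Statistics* **49**, 1081–1112.

Oliveira, R. I. (2016). The Lower Tail of Random Quadratic Forms with Applications to Ordinary Least Squares. *Probability Theory and Related Fields* **166**, 1175–1194.

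Perron, P., and Y. Yamamoto (2015). Using OLS to Estimate and Test for Structural Changes in Models with Endogenous Regressors. *Journal of Applied Econometrics* **30**, 119–144.

Pesaran, M. H. (2006). Estimation and Inference in Large Heterogeneous Panels with a Multifactor Error Structure. *Econometrica* **74**, 967–1012.

Tropp, J. A., A. Yurtsever, M. Udell and V. Cevher (2017). Practical Sketching Algorithms for Low-Rank Matrix Approximation. *SIAM Journal on Matrix Analysis and Applications* **38**, 1454–1485.

von Rosen, D. (1988). Moments for the Inverted Wishart Distribution. *Scandinavian Journal of Statistics* **15**, 97–109.

Wu, W. B. (2007). Strong Invariance Principles for Dependent Random Variables. *Annals of Probability* **35**, 2294–2320.

Zhu, H., V. Sarafidis and M. J. Silvapulle (2020). A New Structural Break Test for Panels with Common Factors. *Econometrics Journal* **23**, 137–155.
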